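\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bbR{\mathbb R}
\newcommand\bx{\boldsymbol x}
\newcommand\by{\boldsymbol y}
\newcommand\xh{\hat{\boldsymbol x}}
\newcommand\bn{\boldsymbol n}
\newcommand\ba{\boldsymbol a}
\newcommand\bb{\boldsymbol b}
\newcommand\bc{\boldsymbol c}
\newcommand\bE{{\bf E}}
\newcommand\bH{{\bf H}}
\newcommand\bF{{\bf F}}
\newcommand\bU{{\bf U}}
\newcommand\bV{{\bf V}}
\newcommand\bW{{\bf W}}
\newcommand\bA{{\bf A}}
\newcommand\bB{{\bf B}}
\newcommand\bK{{\bf K}}
\newcommand\Div{\operatorname{Div}}
\newcommand\jump[1]{[\![#1]\!]}
\newcommand\df[1]{\langle #1\rangle}

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of unique solvability for the
decoupled field integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

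\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vico, Greengard and Ferrando that
their decoupled field integral equations for penetrable obstacles are
uniquely solvable at every frequency $\omega\ge0$, for all passive materials
and for boundaries of any genus. Read in the sense of distributions, the
underlying vector Helmholtz transmission problem is a triangular pair of
first-order systems of the same form, and one energy identity applies to
both. No separate scalar and Maxwell uniqueness theorems are needed, and the
static case requires no spectral theory of boundary integral operators.
\end{abstract}

\section{Introduction}

A time-harmonic wave, with time dependence $e^{-i\omega t}$, that strikes a
homogeneous penetrable body gives rise to total fields satisfying
\begin{equation}\label{maxwell}
\nabla\times\bH^{tot}=-i\omega\epsilon\,\bE^{tot},\qquad
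\nabla\times\bE^{tot}=i\omega\mu\,\bH^{tot}.
\end{equation}
Their tangential components are continuous across the surface of the body,
and outside it they differ from the incoming wave $\bE^{in},\bH^{in}$ by a
radiating field. This is the {\em Maxwell transmission problem}.

Throughout, the body is a bounded open set $D\subset\bbR^3$ with connected
exterior. Its boundary $\Gamma$ is a finite union of disjoint closed $C^2$
surfaces, with outward normal $\bn$. The permittivity $\epsilon$ and the
permeability $\mu$ are piecewise constant, equal to $\epsilon_0,\mu_0$ outside
$D$ and to $\epsilon_1,\mu_1$ inside. We assume that $\omega\ge0$ and that all
four constants are {\em passive}:
\begin{equation}\label{passive}
\epsilon_0,\mu_0,\epsilon_1,\mu_1\in\{z:\Im z>0\}\cup(0,\infty).
\end{equation}
A combination of passive numbers with non-negative coefficients vanishes only
if every coefficient does. The wavenumber $k$ takes the values
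$k_j=\omega\sqrt{\epsilon_j}\sqrt{\mu_j}$, with principal square roots, so
that $\Im k_j\ge0$.

The classical second kind formulation of this problem is due to M\"uller
\cite{Muller}, and its scalar counterpart was analyzed by Kress and Roach
\cite{KR}. Transmission problems for the vector Helmholtz equation were
studied in \cite{CS,Wilde}. Formulations designed to remain stable as
$\omega\to0$ include generalized Debye sources \cite{EGO}, the stabilized
system of \cite{GHV}, and the systems with eight densities of \cite{HK,HR},
which also reach negative real permittivities.

Vico, Greengard and Ferrando \cite{VGF} compute $\bE$ and $\bH$ independently,
each from its own vector Helmholtz problem. Their main theorem is that the
resulting {\em decoupled field integral equations} are uniquely solvable for
all $\omega\ge0$ when $\epsilon_0,\mu_0>0$ and $\epsilon_1,\mu_1$ are passive.
Theirs is the only proof we know of, since the other works cited concern
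different equations. It establishes uniqueness for the Maxwell problem and for
a scalar problem, each once with the lossy medium inside and once with it
outside. It links these to the vector problem by a weak interface condition
and a quoted regularity theorem for transmission problems. For $\omega=0$ it
starts afresh from the vector representation formulas and eliminates four
boundary traces in turn, using the location of the spectra of the
electrostatic and magnetostatic integral operators. The Fredholm property is
obtained by sorting fourteen operator blocks into bounded and compact ones.

Here we start from the observation that, with $\psi=\nabla\cdot\bE$, the
homogeneous vector problem implies
\begin{align}
\nabla\psi&=\mu\bV, & -\nabla\cdot\bV&=\omega^2\epsilon\,\psi,\label{sys1}\\
\nabla\times\bE&=\mu\bW, & \nabla\times\bW&=\omega^2\epsilon\,\bE+\bV
\label{sys2}
\end{align}
in the sense of distributions on all of $\bbR^3$. No interface conditions
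remain, and the second equation of \eqref{sys1} is just the divergence of the
one beneath it. Apart from the coupling term $\bV$, both lines have the form
$Lu=\mu v$, $L^*v=\omega^2\epsilon u$. One lemma shows that such a system
forces $v=0$, for every $\omega\ge0$ and wherever the losses are located.
Applied twice, it gives $\bV=\bW=0$. This settles $\omega>0$, and at
$\omega=0$ it leaves only the orthogonality of curl-free and divergence-free
fields in $L^2(\bbR^3)$. The Fredholm property follows from a single interior
estimate, because the integral operator is triangular at $\omega=0$.

We keep two ideas from \cite{VGF}: showing first that $\nabla\cdot\bE=0$, and
proving that the densities vanish by exchanging the two media, a device
familiar from \cite{KR}. The energy identity is Poynting's theorem, combined
with Rellich's lemma in the classical way \cite{Muller}. Treating gradient and
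curl on the same footing is in the spirit of Picard's extended Maxwell system
\cite{Picard} and of \cite{HR}. We use no result of \cite{VGF} and no theorem
about transmission problems. The textbook facts that we do use are listed in
Appendix \ref{facts}.

\section{Vector transmission problems}

A function on $\bbR^3\setminus\Gamma$ is called {\em piecewise continuous} if
it is continuous up to $\Gamma$ from each side. Its exterior and interior
limits are $u_+$ and $u_-$, and $\jump{u}=u_+-u_-$. We write $r=|\bx|$ and
$\xh=\bx/r$. For fixed $0<\alpha<1$, let
\[
X=C_t^{0,\alpha}(\Gamma)\times C^{0,\alpha}(\Gamma)\times
C_t^{0,\alpha}(\Div,\Gamma)\times C^{0,\alpha}(\Gamma).
\]
The subscript $t$ indicates tangential fields. The third factor has the norm
$\|\ba\|_\alpha+\|\Div\ba\|_\alpha$, where $\Div$ is the surface divergence.

\begin{definition}
A piecewise continuous scalar or vector field $u$ is {\bf outgoing} if it is a
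classical solution of $\Delta u+k^2u=0$ off $\Gamma$ and, uniformly as
$r\to\infty$,
\begin{equation}\label{rad}
u\to0,\qquad \partial_ru-ik_0u=o(1/r).
\end{equation}
\end{definition}

\begin{definition}
Given $(\mathbf g,q,\mathbf f,p)\in X$, the {\bf vector electric transmission
problem} asks for an outgoing field $\bE$, with $\nabla\cdot\bE$ and
$\nabla\times\bE$ piecewise continuous, such that
\begin{equation}\label{jumps}
\jump{\mu^{-1}\bn\times\nabla\times\bE}=\mathbf g,\quad
\jump{\nabla\cdot\bE}=q,\quad
\jump{\bn\times\bE}=\mathbf f,\quad
\jump{\epsilon\,\bn\cdot\bE}=p.
\end{equation}
Interchanging $\epsilon$ and $\mu$ gives the {\bf vector magnetic transmission
problem}.
\end{definition}

Since \eqref{passive} is symmetric in $\epsilon$ and $\mu$, anything proved
for one of these problems holds for the other.

\begin{remark}
The radiation condition in \cite{VGF} is
$(\nabla\times\bE)\times\xh+\xh\,\nabla\cdot\bE-ik_0\bE=o(1/r)$. For $k_0>0$
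it is equivalent to \eqref{rad} \cite[\S4.2]{CK1}. For $k_0=0$ it admits
constant fields, so one must also require $\bE\to0$, as the exterior
representation formula used in \cite{VGF} tacitly does. A harmonic field that
tends to zero satisfies both conditions.
\end{remark}

\begin{thm}\label{uniq}
For every $\omega\ge0$, each of the two vector transmission problems has at
most one solution.
\end{thm}

\begin{proof}
This is shown in Appendices \ref{energyapp} and \ref{uniqapp}.
\end{proof}

\begin{definition}
With $g_k(\bx)=e^{ik|\bx|}/(4\pi|\bx|)$, the single and double layer
potentials are
\[
S_k[\rho](\bx)=\int_\Gamma g_k(\bx-\by)\rho(\by)\,ds_{\by},\qquad
\mathcal D_k[\sigma]=-\nabla\cdot S_k[\bn\sigma].
\]
The boundary operators $S_k'$, $D_k$ and $M_k$ (the last acting on tangential
fields) are those in the jump relations
\begin{equation}\label{limits}
\begin{gathered}
(\bn\cdot\nabla S_k[\rho])_\pm=\mp\tfrac12\rho+S_k'[\rho],\qquad
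\mathcal D_k[\sigma]_\pm=\pm\tfrac12\sigma+D_k[\sigma],\\
(\bn\times\nabla\times S_k[\ba])_\pm=\pm\tfrac12\ba+M_k[\ba].
\end{gathered}
\end{equation}
\end{definition}

For $\mathbf x=(\bb,\sigma,\ba,\rho)\in X$ and $j=0,1$, define on both sides
of $\Gamma$
\begin{equation}\label{Uj}
\bU_j=\nabla\times S_{k_j}[\ba]+S_{k_j}[\epsilon_j\bb-\bn\sigma]
+\mu_j^{-1}\nabla S_{k_j}[\rho].
\end{equation}
The representation of \cite{VGF} is
\begin{equation}\label{rep}
\bE=\mu_0\bU_0\ \text{ in }\bbR^3\setminus\overline D,\qquad
\bE=\mu_1\bU_1\ \text{ in }D.
\end{equation}
Let $\bA(\omega)\mathbf x$ be the list of the four jumps \eqref{jumps} of this
field. Write $\df{S}=S_{k_0}-S_{k_1}$,
$\df{\mu S}=\mu_0S_{k_0}-\mu_1S_{k_1}$, and so on. By \eqref{limits}, the
equation $\bA(\omega)\mathbf x=(\mathbf g,q,\mathbf f,p)$ is the decoupled
field integral equation
{\small
\begin{equation}\label{dfie}
\begin{aligned}
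\tfrac{\epsilon_0+\epsilon_1}{2}\bb+\df{\epsilon M}[\bb]
-\bn\times\nabla\times\df{S}[\bn\sigma]
+\bn\times\nabla\times\nabla\times\df{S}[\ba]&=\mathbf g,\\
\tfrac{\mu_0+\mu_1}{2}\sigma+\df{\mu D}[\sigma]
+\nabla\cdot\df{\mu\epsilon S}[\bb]-\omega^2\df{\mu\epsilon S}[\rho]&=q,\\
\tfrac{\mu_0+\mu_1}{2}\ba+\df{\mu M}[\ba]
+\bn\times\big(\df{\mu\epsilon S}[\bb]-\df{\mu S}[\bn\sigma]
+\nabla\df{S}[\rho]\big)&=\mathbf f,\\
-\tfrac{\epsilon_0+\epsilon_1}{2}\rho+\df{\epsilon S'}[\rho]
+\bn\cdot\big(\df{\mu\epsilon^2S}[\bb]-\df{\mu\epsilon S}[\bn\sigma]
+\nabla\times\df{\mu\epsilon S}[\ba]\big)&=p.
\end{aligned}
\end{equation}
}

The main result, Theorems 2 and 3 of \cite{VGF}, is the following.

\begin{thm}\label{main}
Let $\omega\ge0$ and assume \eqref{passive}. Then $\bA(\omega):X\to X$ is the
sum of an invertible triangular operator and a compact operator, and it has a
bounded inverse. The solution of \eqref{dfie}, inserted in \eqref{rep}, gives
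the unique solution of the vector electric transmission problem. With
$\epsilon$ and $\mu$ interchanged, the same holds for the magnetic problem.
\end{thm}

\begin{proof}
This is shown in Appendix \ref{existapp}.
\end{proof}

The same tools give the two remaining results, Theorems 4 and 5 of \cite{VGF}.

\begin{thm}\label{maxthm}
Let $\bE^{in},\bH^{in}$ be divergence-free solutions of \eqref{maxwell}, with
coefficients $\epsilon_0,\mu_0$, in a neighborhood of $\Gamma$. Let $\bE$ and
$\bH$ solve the electric and magnetic problems with the respective
data\footnote{The first magnetic datum is printed with the opposite sign in
the arXiv version of \cite{VGF}. The sign here is the one dictated by
\eqref{maxwell}.}
\begin{align*}
&(-i\omega\,\bn\times\bH^{in},\ 0,\ -\bn\times\bE^{in},\
-\epsilon_0\,\bn\cdot\bE^{in}),\\
&(i\omega\,\bn\times\bE^{in},\ 0,\ -\bn\times\bH^{in},\
-\mu_0\,\bn\cdot\bH^{in}).
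\end{align*}
Then $\bE,\bH$ are divergence-free and satisfy \eqref{maxwell} off $\Gamma$.
They are therefore the scattered and transmitted fields of the Maxwell
transmission problem.
\end{thm}

\begin{thm}\label{stab}
There is a constant $C$, depending only on $\Gamma$, $\alpha$, $\omega_{\max}$
and the materials, such that for $0\le\omega\le\omega_{\max}$ the solution of
the electric problem satisfies
\[
\|\bE\|_{\alpha,\bbR^3\setminus D}\le
C\big(\|\mathbf g\|_\alpha+\|q\|_\alpha+\|\mathbf f\|_\alpha
+\|p\|_\alpha\big),
\]
and likewise for the magnetic problem. In particular, the fields of Theorem
\ref{maxthm} are bounded in this norm by
$C(\|\bE^{in}\|_{\alpha,\Gamma}+\|\bH^{in}\|_{\alpha,\Gamma})$.
\end{thm}

\begin{proof}
Both theorems are proved in Appendix \ref{lastapp}.
\end{proof}

\section{Conclusions}

We have shown that the solvability of the decoupled field integral equations
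rests on one energy identity in the whole space. The argument explains the
range of materials: the identity needs only \eqref{passive}, which is
preserved when $\epsilon$ is exchanged with $\mu$ and the interior with the
exterior. It also explains why the genus is irrelevant at zero frequency. The
static field is curl-free in all of $\bbR^3$, and not merely on each side of
$\Gamma$, so the topology of $D$ never enters.

\appendix

\section{Classical facts}\label{facts}

Facts (F1) and (F2) concern a single constant wavenumber with non-negative
imaginary part. See \cite[Chapters 2 and 3]{CK1} and
\cite[\S3.1, \S6.3]{CK2}.

\begin{itemize}
\item[(F1)] If $u$ is a scalar outgoing field, then $u=O(r^{-1})$ and
$\nabla u=ik_0\xh u+O(r^{-2})$, and the derivatives of $u$ also satisfy
\eqref{rad}. If $k_0=0$, expansion in spherical harmonics gives
$u=c/r+O(r^{-2})$ and $\nabla u=-c\,\xh/r^2+O(r^{-3})$ for a constant $c$. If
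$k_0>0$ and $\int_{r=R}|u|^2ds\to0$, then $u=0$ outside $D$ (Rellich's lemma).

\item[(F2)] For every $0<\beta<1$, $S_k$ is bounded from $C(\Gamma)$ to
$C^{0,\beta}(\bbR^3)$. The gradients $\nabla S_k$ and $\nabla\mathcal D_k$ are
bounded from $C^{0,\beta}(\Gamma)$ and $C^{1,\beta}(\Gamma)$, respectively, to
$C^{0,\beta}$ on each side of $\Gamma$, and
$\jump{\nabla S_k[\rho]}=-\bn\rho$. For continuous $\sigma$,
$\mathcal D_k[\sigma]$ is piecewise continuous with the limits \eqref{limits}.
The operators $S_k',D_k,M_k$ are compact on $C^{0,\beta}$, and $M_k$ is also
compact on $C_t^{0,\beta}(\Div,\Gamma)$. The operator $D_k$ maps $C(\Gamma)$
to $C^{0,\beta}(\Gamma)$ and $C^{0,\beta}(\Gamma)$ to $C^{1,\beta}(\Gamma)$.
Finally, $\nabla\cdot S_k[\ba]=S_k[\Div\ba]$, and
$\Div(\bn\times\bF)=-\bn\cdot\nabla\times\bF$ if $\bF$ and $\nabla\times\bF$
are continuous up to $\Gamma$.

\item[(F3)] A distribution with locally bounded Laplacian is locally
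$C^{1,\beta}$. For concentric balls $B\Subset B'$ and bounded $k$, continuous
distributional solutions of $\Delta w+k^2w=h$ obey the Schauder estimate
$\|w\|_{C^{2,\beta}(B)}\le C(\|w\|_{C(B')}+\|h\|_{C^{0,\beta}(B')})$
\cite[Chapters 4 and 6]{GT}.

\item[(F4)] Let $L=\sum A_i\partial_i$ with constant matrices $A_i$, and put
$\ell(\boldsymbol\xi)=\sum A_i\xi_i$. Suppose that $u$ is $C^1$ off $\Gamma$,
and that $u$ and the classical $Lu$ are piecewise continuous. Then the
distribution $Lu$ equals the classical one plus
$\ell(\bn)\jump{u}\,\delta_\Gamma$. This is the divergence theorem, applied on
parallel surfaces tending to $\Gamma$. It requires no bound on the individual
derivatives of $u$.
\end{itemize}

\section{Uniqueness for a first-order system}\label{energyapp}

Let $(L,L^*)$ be either $(\nabla,-\nabla\cdot)$ or
$(\nabla\times,\nabla\times)$. In both cases $L=\sum A_i\partial_i$ and
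$L^*=-\sum A_i^T\partial_i$ with real matrices $A_i$.

\begin{lemma}\label{energy}
Let $\omega\ge0$. If $u$ and $v$ are outgoing and
\begin{equation}\label{first}
Lu=\mu v,\qquad L^*v=\omega^2\epsilon u
\end{equation}
in the sense of distributions on $\bbR^3$, then $v=0$.
\end{lemma}

\begin{proof}
By (F4), $\ell(\bn)\jump{u}=0$ and $\ell(\bn)^T\jump{v}=0$, so
$\ell(\bn)u\cdot\overline v$ has no jump. Integrating
$Lu\cdot\overline v-u\cdot\overline{L^*v}
=\sum\partial_i(A_iu\cdot\overline v)$ over a large ball therefore gives
\begin{equation}\label{poynting}
\int_{r<R}\big(\mu|v|^2-\omega^2\overline\epsilon\,|u|^2\big)\,d\bx
=\int_{r=R}\ell(\xh)u\cdot\overline v\,ds.
\end{equation}
By (F1), $\mu_0v=ik_0\,\ell(\xh)u+O(r^{-2})$. If $\omega=0$, the right side of
\eqref{poynting} is thus $O(1/R)$, and $v=0$ because $\mu$ is passive.

If $\omega>0$, the imaginary part of \eqref{poynting} is
\[
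\int_{r<R}\big(\Im\mu\,|v|^2+\omega^2\,\Im\epsilon\,|u|^2\big)\,d\bx
+\Re\Big(\frac{\mu_0}{k_0}\Big)\int_{r=R}|v|^2ds=O(1/R).
\]
Here $\Re(\mu_0/k_0)>0$, since $\mu_0/k_0$ has argument
$\frac12(\arg\mu_0-\arg\epsilon_0)$. All three terms are non-negative, so each
tends to zero. Hence $u$ or $v$ vanishes outside $D$: directly if $\epsilon_0$
or $\mu_0$ is not real, and by Rellich's lemma otherwise. By \eqref{first},
both vanish there.

We may now replace $\epsilon,\mu$ in \eqref{first} by the constants
$\epsilon_1,\mu_1$, so $(L^*L-k_1^2)u=0$ on $\bbR^3$ with $u$ compactly
supported. The determinant of the symbol of $L^*L-k_1^2$ is a polynomial that
is nonzero at the origin. Thus the Fourier transform of $u$ vanishes almost
everywhere, and $u=v=0$.
\end{proof}

\section{Proof of Theorem \ref{uniq}}\label{uniqapp}

We first derive the system \eqref{sys1}, \eqref{sys2}. The statement is local,
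so that it can also be applied to total fields in Appendix \ref{lastapp}.

\begin{lemma}\label{reduce}
Let $\Omega\supset\Gamma$ be open, and let $\Delta\bE+k^2\bE=0$ in
$\Omega\setminus\Gamma$. Suppose that $\bE$, $\nabla\cdot\bE$ and
$\nabla\times\bE$ are piecewise continuous and that the four jumps
\eqref{jumps} vanish. Off $\Gamma$, define
\[
\psi=\nabla\cdot\bE,\qquad \bV=\mu^{-1}\nabla\psi,\qquad
\bW=\mu^{-1}\nabla\times\bE.
\]
Then $\bV$ is piecewise continuous, and \eqref{sys1}, \eqref{sys2} and
$\nabla\cdot(\epsilon\bE)=\epsilon\psi$ hold in the sense of distributions on
$\Omega$.
\end{lemma}

\begin{proof}
By (F4), $\nabla\times\bE=\mu\bW$ and $\nabla\cdot(\epsilon\bE)=\epsilon\psi$
on $\Omega$. Off $\Gamma$, the Helmholtz equation reads
$\nabla\times\bW-\nabla(\psi/\mu)=\omega^2\epsilon\bE$. Since
$\jump{\bn\times\bW}=0$ and $\jump{\psi}=0$, applying (F4) to the pair
$(\bW,\psi/\mu)$ gives
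\[
\nabla\times\bW-\nabla(\psi/\mu)=\omega^2\epsilon\bE-\tau\bn\,\delta_\Gamma,
\qquad \tau=(\mu_0^{-1}-\mu_1^{-1})\,\psi|_\Gamma.
\]
Take the divergence, and note that
$\Delta\mathcal D_0[\tau]=\nabla\cdot(\tau\bn\,\delta_\Gamma)$. We find that
$w=\psi/\mu-\mathcal D_0[\tau]$ satisfies $-\Delta w=\omega^2\epsilon\psi$ on
$\Omega$, so $w$ is locally $C^{1,\alpha}$ by (F3). The average of the two
limits of $\psi/\mu$ on $\Gamma$ is
\[
\tfrac12(\mu_0^{-1}+\mu_1^{-1})\,\psi
=(\mu_0^{-1}-\mu_1^{-1})\,D_0[\psi]+w,
\]
and $\mu_0+\mu_1\ne0$. By the smoothing property of $D_0$ in (F2), the
continuous function $\psi|_\Gamma$ is $C^{0,\alpha}$, and then
$C^{1,\alpha}$. Hence $\bV=\nabla(\mathcal D_0[\tau]+w)$ is piecewise
continuous.

Now (F4) applies to $\psi$ and $\bW$ separately and gives $\nabla\psi=\mu\bV$
and $\nabla\times\bW=\omega^2\epsilon\bE+\bV$ on $\Omega$. The divergence of
the last equation is $-\nabla\cdot\bV=\omega^2\epsilon\psi$.
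\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $\bE$ solve the homogeneous electric problem, and apply Lemma \ref{reduce}
with $\Omega=\bbR^3$. The fields $\psi,\bV,\bW$ are outgoing by (F1). Lemma
\ref{energy}, applied to \eqref{sys1}, gives $\bV=0$. So $\psi$ is constant,
and it is zero because it decays. Lemma \ref{energy} now applies to
\eqref{sys2} and gives $\bW=0$. Thus $\omega^2\epsilon\bE=0$, and we are done
if $\omega>0$.

If $\omega=0$, we have $\nabla\times\bE=0$ and $\nabla\cdot(\epsilon\bE)=0$ on
$\bbR^3$. By (F1), $\bE=\bc/r+O(r^{-2})$ and
$0=\nabla\cdot\bE=-\bc\cdot\xh/r^2+O(r^{-3})$, so $\bc=0$ and
$\bE\in L^2(\bbR^3)$. The Fourier transform of $\bE$ at $\boldsymbol\xi$ is
parallel to $\boldsymbol\xi$, while that of $\epsilon\bE$ is perpendicular to
it. By Plancherel's theorem $\int\epsilon|\bE|^2d\bx=0$, and $\bE=0$ because
$\epsilon$ is passive.
\end{proof}

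\section{Invertibility of the integral equation}\label{existapp}

\begin{proof}[Proof of Theorem \ref{main}]
Differentiating \eqref{Uj} gives
\begin{equation}\label{derivs}
\begin{aligned}
\nabla\cdot\bU_j&=\nabla\cdot S_{k_j}[\epsilon_j\bb-\bn\sigma]
-\omega^2\epsilon_jS_{k_j}[\rho],\\
\nabla\times\bU_j&=\nabla\times S_{k_j}[\epsilon_j\bb-\bn\sigma]
+\nabla S_{k_j}[\Div\ba]+k_j^2S_{k_j}[\ba].
\end{aligned}
\end{equation}
By (F2), these fields and $\bU_j$ are $C^{0,\alpha}$ up to $\Gamma$ from each
side, and $\bA(\omega)$ is bounded on $X$. Also, $\bU_j$ satisfies the
Helmholtz equation and the radiation condition with wavenumber $k_j$. So
\eqref{rep} solves the electric problem with data $\bA(\omega)\mathbf x$.

\medskip\noindent{\em The Fredholm property.}
At $\omega=0$ we have $\df{S}=0$, so \eqref{dfie} is lower triangular in
$(\bb,\sigma,\ba,\rho)$. Each diagonal entry is a nonzero constant plus a
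multiple of one of the compact operators $M_0,D_0,S_0'$. Deleting these
compact terms leaves an operator $\bB$ that is invertible by forward
substitution. It remains to see that $\bA(\omega)-\bA(0)$ is compact.

Fix $\beta\in(\alpha,1)$ and a ball $B\supset\overline D$, and let
$\kappa,\lambda$ range over a bounded subset of the closed upper half-plane.
For $\varphi\in C(\Gamma)$, the function $w=(S_\kappa-S_\lambda)[\varphi]$
satisfies $(\Delta+\kappa^2)w=(\lambda^2-\kappa^2)S_\lambda[\varphi]$ on all
of $\bbR^3$, since the surface sources cancel. As
$|g_\kappa-g_\lambda|\le|\kappa-\lambda|/4\pi$, (F2) and (F3) give
\begin{equation}\label{compare}
\|(S_\kappa-S_\lambda)[\varphi]\|_{C^{2,\beta}(B)}
\le C\,|\kappa-\lambda|\,\|\varphi\|_\infty.
\end{equation}
(The case $\lambda=0$, on a larger ball, bounds the single layers uniformly,
so $C$ can be taken independent of $\kappa$ and $\lambda$.) Changing the
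frequency from $\omega'$ to $\omega$ therefore changes $\bU_j$ by a field
whose $C^{1,\beta}(B)$ norm is at most
$C|\omega-\omega'|\,\|\mathbf x\|_\infty$. The embedding of $C^{1,\beta}(B)$
in $C^{1,\alpha}(B)$ is compact, and the traces in \eqref{jumps} map
$C^{1,\alpha}(B)$ boundedly into $X$. Hence $\bA(\omega)=\bB+\bK(\omega)$ with
$\bK(\omega)$ compact.

\medskip\noindent{\em Injectivity.}
By (F2), a single layer has no jump, and $\partial_iS_{k_j}[\varphi]$ jumps by
$-n_i\varphi$. From \eqref{Uj} and \eqref{derivs} we read off that
\begin{equation}\label{dual}
\big(\epsilon_j^{-1}\bn\times\nabla\times\bU_j,\ \nabla\cdot\bU_j,\
\bn\times\bU_j,\ \mu_j\,\bn\cdot\bU_j\big)
\quad\text{jumps by}\quad(\bb,\sigma,\ba,-\rho),
\end{equation}
for both values of $j$. Suppose that $\bA(\omega)\mathbf x=0$. By Theorem
\ref{uniq}, $\bU_0=0$ outside $D$ and $\bU_1=0$ in $D$. Let $\bF=\bU_1$
outside $D$ and $\bF=-\bU_0$ in $D$. Then the traces \eqref{dual} of $\bF$,
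taken with $j=1$ outside and $j=0$ inside, equal $(\bb,\sigma,\ba,-\rho)$ on
both sides. So $\bF$ solves the homogeneous magnetic problem with the two
media exchanged. This configuration also satisfies \eqref{passive}, so Theorem
\ref{uniq} gives $\bF=0$, and hence $\mathbf x=0$. The Fredholm alternative
completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{maxthm} and \ref{stab}}\label{lastapp}

\begin{proof}[Proof of Theorem \ref{maxthm}]
Adding $\bE^{in}$ to $\bE$ outside $D$ gives a field $\bE^{tot}$ to which
Lemma \ref{reduce} applies near $\Gamma$. This addition changes neither $\psi$
nor $\bV$. So \eqref{sys1} holds on $\bbR^3$, and Lemma \ref{energy} gives
$\bV=0$ and $\psi=0$.

If $\omega>0$, then $\bE$ and $\widetilde\bH=(i\omega\mu)^{-1}\nabla\times\bE$
satisfy \eqref{maxwell} off $\Gamma$. It follows that $\widetilde\bH$ has the
first three magnetic data. It also has the fourth, because
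$i\omega\mu\widetilde\bH^{tot}$ is the distributional curl of $\bE^{tot}$ near
$\Gamma$, hence is divergence-free, and so has no normal jump by (F4). By
Theorem \ref{uniq}, $\widetilde\bH=\bH$.

If $\omega=0$, adding $\bE^{in}$ does not change $\bW$ either. Then
\eqref{sys2} gives $\nabla\times\bW=0$ and $\nabla\cdot(\mu\bW)=0$ on
$\bbR^3$, with $\bW=O(r^{-2})$. Plancherel's theorem gives $\bW=0$, as in
Appendix \ref{uniqapp}. The same argument applies to $\bH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $Y$ be the completion of $X$ in the norm that omits $\|\Div\ba\|_\alpha$.
The entries of $\bA(0)$ contain at most first derivatives of single layers.
By (F2) and \eqref{compare}, $\bB$ and $\bB^{-1}$ therefore extend to bounded
operators on $Y$, and $\bK(\omega)$ extends to a compact one. So $\bA(\omega)$
is Fredholm of index zero on $Y$. Its range is closed, and it contains the
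dense subspace $X$ by Theorem \ref{main}. Hence $\bA(\omega)$ is invertible on
$Y$. By \eqref{compare} it is norm continuous in $\omega$, so its inverse is
uniformly bounded on $[0,\omega_{\max}]$.

Finally, the $C^{0,\alpha}$ norm of \eqref{rep} is at most $C\|\mathbf x\|_Y$,
uniformly in $\omega$. In $B$ this follows from (F2) and \eqref{compare}. Away
from $\Gamma$, the kernels and their first two derivatives are uniformly
bounded.
\end{proof}

\end{document}
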